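\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,a4,amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\FS}{FS}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathcal C}
\newcommand{\s}{\mathbf s}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline\partial}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Anticanonically balanced metrics\\ via the Poincaré inequality}
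\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that a Kähler-Einstein metric on a Fano manifold
with discrete automorphism group is the smooth limit of anticanonically
balanced metrics. These metrics are found as local maxima of the
anticanonical volume. The key estimate follows from the Cauchy-Schwarz
and Poincaré inequalities, which replace both the geometric estimate
used by Takahashi and the spectral asymptotics of the Berezin transform
used by Ioos. No gradient flow is needed.
\end{abstract}

\section{Introduction}

Canonical Kähler metrics are solutions of nonlinear partial differential
equations, and one way to approach them is through finite dimensional
problems attached to projective embeddings. For Kähler-Einstein metrics on
Fano manifolds, a natural such problem was proposed by Donaldson in
\cite[\S\,2.2.2]{Don09}.

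Let $X$ be a Fano manifold of complex dimension $n$, and set $L:=K_X^*$.
Write $\Met^+(L)$ for the set of Hermitian metrics $h$ on $L$ whose Chern
curvature $R_h$ is positive, so that
$\om_h:=\frac{\sqrt{-1}}{2\pi}R_h$ is a Kähler form. We use the same
notation for the powers $L^p$. Each $h\in\Met^+(L)$ also determines the
\emph{anticanonical volume form}
\begin{equation}\label{nudef}
d\nu_h:=\sqrt{-1}^{\,n^2}\,
\frac{\theta\wedge\overline\theta}{|\theta|^2_{h^{-1}}}\,,
\end{equation}
where $\theta$ is any local frame of $K_X$. The metric $h$ is
\emph{Kähler-Einstein} if $\om_h^n$ is a constant multiple of $d\nu_h$,
and $\om_h$ is then the Kähler form of a \emph{polarized Kähler-Einstein
metric}.

Take $p$ so large that $L^p$ is very ample, and set
$n_p:=\dim H^0(X,L^p)$. A metric $h^p\in\Met^+(L^p)$ gives a Hermitian
product on $H^0(X,L^p)$,
\begin{equation}\label{Hilbdef}
\langle s_1,s_2\rangle_{\Hilb_\nu(h^p)}:=\frac{n_p}{\Vol(d\nu_h)}
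\int_X\langle s_1,s_2\rangle_{h^p}\,d\nu_h\,.
\end{equation}
In the other direction, a Hermitian product $H$ gives the
\emph{Fubini-Study metric} $\FS(H)\in\Met^+(L^p)$, for which
$\sum_j|s_j|^2_{\FS(H)}=1$ whenever $\{s_j\}$ is an orthonormal basis of
$H$. One calls $h^p$ \emph{anticanonically balanced} if
$\FS(\Hilb_\nu(h^p))=h^p$. The purpose of this paper is to give a short
proof of the following result.

\begin{theorem}\label{mainth}
Let $X$ be a Fano manifold with discrete automorphism group, and let
$h_\infty\in\Met^+(L)$ be Kähler-Einstein, with Kähler form $\om_\infty$.
Then there are metrics $h_p\in\Met^+(L^p)$, $p\geq1$, anticanonically
balanced for all large $p$, such that for every $m\in\N$ there is $C_m>0$
with
\begin{equation}\label{mainfla}
\Big|\,\frac1p\,\om_{h_p}-\om_\infty\Big|_{\CC^m}\leq\frac{C_m}{p^2}
\qquad\text{for all }p\geq1\,.
\end{equation}
\end{theorem}

This contains the main theorem of Ioos \cite[Th.\,1.1]{Ioo20}, which is
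stated with the bound $C_m/p$. The extra power of $p$ is a by-product of
the proof. Convergence was announced by Keller \cite[Th.\,5]{Kel09}.
Berman, Boucksom, Guedj and Zeriahi \cite[Th.\,7.1]{BBGZ13} proved
existence and convergence in the sense of currents, and smooth convergence
was first obtained by Takahashi \cite[Th.\,1.3]{Tak21}.

The proofs in \cite{Tak21,Ioo20} follow the scheme devised by Donaldson
\cite{Don01} for metrics of constant scalar curvature. One constructs
approximately balanced metrics, bounds the derivative of a moment map from
below on a neighborhood of them, and runs a gradient flow. The difficult
step is the lower bound. Takahashi obtains it by adapting the geometric
estimate of Donaldson and of Phong and Sturm \cite[Th.\,2]{PS04}. Ioos
deduces it from the asymptotics of the spectral gap of the Berezin
transform \cite[Th.\,3.1]{IKPS20}, whose proof rests on the off-diagonal
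expansion of the Bergman kernel.

Our observation is that neither result is needed. A basis of $H^0(X,L^p)$
associates to each Hermitian matrix $A$ a function $\sigma(A)$ on $X$, its
\emph{Berezin symbol}. The Cauchy-Schwarz inequality gives
\begin{equation}\label{introCS}
|\partial\sigma(A)|^2\leq p\,\big(\sigma(A^2)-\sigma(A)^2\big)\,.
\end{equation}
Since $X$ has no holomorphic vector fields, the Poincaré inequality holds
near $\om_\infty$ with a constant $\lambda>1$. If $\sigma(A)$ has mean zero,
the two inequalities give
\begin{equation}\label{introkey}
\int_X\sigma(A)^2\leq\frac{p}{p+\lambda}\int_X\sigma(A^2)\,,
\end{equation}
and this is the required bound. We need it at only one basis for each $p$.
Indeed, a Taylor expansion then shows that the anticanonical volume is
smaller on a small sphere around this basis than at its center. The volume
therefore has a local maximum inside the sphere, and this is the balanced
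metric. We also shorten the construction of approximately balanced metrics,
by keeping the Kähler metric fixed and varying only a weight. The proof
quotes two classical results: the eigenvalue bound of Lichnerowicz and
Matsushima, and the expansion of the Bergman kernel on the diagonal. Both
are used in \cite{Ioo20} as well.

Several of the ingredients have earlier sources. The use of approximate
solutions of arbitrarily high order is Donaldson's \cite{Don01}. Phong and
Sturm \cite[\S\,7.2.3]{PS08} present the last step of his proof as a
minimization, and the volume is, up to a logarithm, the functional of
\cite[\S\,7]{BBGZ13}. Inequality \eqref{introCS} says that the vector field
induced by $A$ on projective space is at least as long as its component
tangent to $X$; compare \cite[Lemma\,18]{Fin10}. Bourguignon, Li and Yau
\cite{BLY94} used Berezin symbols as test functions to bound the first
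eigenvalue from above, and \eqref{introkey} reads their argument in the
opposite direction. The closest argument is due to Takahashi
\cite[Cor.\,1.1]{Tak17}. He combines the same tangential component with the
Poincaré inequality for $\lambda=1$ to prove convexity, and is left with the
normal component as a lower bound. Here we discard the normal component, and
draw the whole estimate from $\lambda>1$.

Section \ref{setting} fixes the notation and states the two quoted results,
and Section \ref{anticansec} proves Theorem \ref{mainth}. We do not discuss
the application to Donaldson's iterations given in \cite[Th.\,1.2]{Ioo20}.

\section{General set-up}\label{setting}

This Section relates balanced metrics to the anticanonical volume, and then
recalls what we need about the Kähler-Einstein metric. Throughout, $p$ is
large enough for $L^p$ to be very ample, and Hermitian products are linear
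in the first variable.

\subsection{Balanced metrics}

Let $\s=\{s_j\}_{j=1}^{n_p}$ be a basis of $H^0(X,L^p)$. Define
$h_\s\in\Met^+(L)$ by $\sum_j|s_j|^2_{h_\s^p}=1$, and set
\[
d\nu_\s:=d\nu_{h_\s}\,,\qquad V(\s):=\Vol(d\nu_\s)\,.
\]
An invertible matrix $G$ acts by $G\s:=\{\sum_kG_{jk}s_k\}_j$, and unitary
matrices leave $h_\s$ unchanged. In a local holomorphic frame $e$ of $L$, we
write $s_j=F_j\,e^{\otimes p}$. Then $F=(F_j)$ is a holomorphic map to
$\C^{n_p}\setminus\{0\}$, and $|e|_{h_\s}^{2p}=|F|^{-2}$. The \emph{Berezin
symbol} of a Hermitian matrix $A$ is the real function
\begin{equation}\label{sigmadef}
\sigma_\s(A):=\sum_{j,k}A_{jk}\,\langle s_k,s_j\rangle_{h_\s^p}
=\frac{\langle AF,F\rangle}{|F|^2}\,.
\end{equation}
Its values lie between the extreme eigenvalues of $A$. In particular,
$|\sigma_\s(A)|\leq\|A\|$, where $\|A\|^2:=\Tr[A^2]$.

As $|e^{A/2}F|^2=\sigma_\s(e^A)|F|^2$, we have
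$h^p_{e^{A/2}\s}=\sigma_\s(e^A)^{-1}h_\s^p$. On the other hand,
\eqref{nudef} shows that
\begin{equation}\label{nuvar}
d\nu_{e^fh}=e^f\,d\nu_h
\end{equation}
for any real function $f$. Hence
\begin{equation}\label{Vfla}
V(e^{A/2}\s)=\int_X\sigma_\s(e^A)^{-1/p}\,d\nu_\s\,.
\end{equation}
Write $\Herm_0$ for the space of traceless Hermitian matrices of size $n_p$.
The next Lemma is the usual variational description of balanced metrics.

\begin{lem}\label{critlem}
If the function $A\mapsto V(e^{A/2}\s)$ on $\Herm_0$ has a local maximum at
$A_0$, then $h^p_{e^{A_0/2}\s}$ is anticanonically balanced.
\end{lem}

\begin{proof}
Set $\s':=e^{A_0/2}\s$ and let $B\in\Herm_0$. By polar decomposition,
$e^{tB/2}e^{A_0/2}=U_t\,e^{A_t/2}$, where $U_t$ is unitary and
$A_t:=\log(e^{A_0/2}e^{tB}e^{A_0/2})\in\Herm_0$ is continuous in $t$.
Thus $V(e^{tB/2}\s')=V(e^{A_t/2}\s)$ has a local maximum at $t=0$.
Differentiating \eqref{Vfla} for the basis $\s'$, we get
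$\int_X\sigma_{\s'}(B)\,d\nu_{\s'}=0$. This means that the Hermitian matrix
\[
\Big(\int_X\langle s'_j,s'_k\rangle_{h^p_{\s'}}\,d\nu_{\s'}\Big)_{j,k}
\]
is orthogonal to $\Herm_0$, so that it is scalar. Its trace is $V(\s')$.
By \eqref{Hilbdef}, the basis $\s'$ is then orthonormal for
$\Hilb_\nu(h^p_{\s'})$, and so $\FS(\Hilb_\nu(h^p_{\s'}))=h^p_{\s'}$.
\end{proof}

\subsection{Kähler-Einstein metrics and the Bergman kernel}

For $h\in\Met^+(L)$, write locally
$R_h=\sum g_{j\bar k}\,dz^j\wedge d\bar z^k$. For a real function $f$, set
\begin{equation}\label{graddef}
|\partial f|_h^2:=\sum g^{j\bar k}\,\partial_jf\,\partial_{\bar k}f
=\sup_{0\neq\xi\in T^{(1,0)}X}
\frac{|\partial f(\xi)|^2}{R_h(\xi,\bar\xi)}\,,
\end{equation}
where the supremum is taken in each fibre. From now on, $X$ and $h_\infty$
are as in Theorem \ref{mainth}. We write $dv:=\om_\infty^n/n!$, which is a
constant multiple of $d\nu_{h_\infty}$, and
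$\Box:=-\sum g^{j\bar k}\partial_j\partial_{\bar k}$ for the Laplacian of
$h_\infty$. In terms of the Riemannian metric $\om_\infty(\cdot,J\cdot)$,
the nonnegative Laplacian is $4\pi\Box$ and the scalar curvature is
$4\pi n$.

\begin{theorem}[\cite{Lic59,Mat57}]\label{Matth}
The first positive eigenvalue $\lambda_1$ of $\Box$ satisfies $\lambda_1>1$.
\end{theorem}

This is the only place where the discreteness of the automorphism group
enters. It implies that the self-adjoint elliptic operator $1-\Box$ is
invertible on $\CC^\infty(X,\R)$. Recall also the Poincaré inequality: if
$\bar f$ is the mean of $f\in\CC^\infty(X,\R)$ with respect to $dv$, then
\begin{equation}\label{Poinc}
\lambda_1\int_X(f-\bar f)^2\,dv\leq\int_X|\partial f|^2_{h_\infty}\,dv\,.
\end{equation}

For $u\in\CC^\infty(X,\R)$, let $\{s_j\}$ be an orthonormal basis of
$H^0(X,L^p)$ for the weighted product
\begin{equation}\label{L2u}
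\int_X\langle\cdot,\cdot\rangle_{h_\infty^p}\,e^{-u}\,dv\,.
\end{equation}
The associated \emph{Bergman kernel along the diagonal} is
\[
\rho_p(u):=e^{-u}\sum_j|s_j|^2_{h_\infty^p}\,.
\]
For a sequence of functions or forms, $O(p^{-k})$ means that each
$\CC^m$-norm is at most $C_mp^{-k}$ for large $p$, and $O(p^{-\infty})$
means $O(p^{-k})$ for every $k$. The following expansion goes back to
\cite{Tia90,Cat99,Zel98,Lu00,Wan05}. We quote it from Dai, Liu and Ma,
taking as their auxiliary bundle the trivial line bundle with metric
$e^{-u}$.

\begin{theorem}[{\cite[Ths.\,1.1 and 1.3]{DLM06}}]\label{Bergth}
There are functions $b_r(u)$, $r\geq1$, which are polynomials in the
derivatives of $u$ with smooth coefficients, such that for every $k\in\N$,
\[
p^{-n}\rho_p(u)=1+\sum_{r=1}^kp^{-r}b_r(u)+O(p^{-k-1})\,,
\]
uniformly for $u$ in any bounded subset of $\CC^\infty(X,\R)$. Moreover,
\[
b_1(u)=\frac n2-\Box u\,.
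\]
\end{theorem}

\section{Anticanonically balanced metrics}\label{anticansec}

In this Section, we first solve the balancing equation up to an error
$O(p^{-\infty})$. We then show that a sufficiently accurate solution lies
near an exact one, and deduce Theorem \ref{mainth}.

\subsection{Approximately balanced metrics}

Consider the function
\[
\Phi_p(u):=u+(p+1)\log\big(p^{-n}\rho_p(u)\big)-\frac n2\,.
\]
As formula \eqref{ratio} below will show, it measures how far an orthonormal
basis for \eqref{L2u} is from being balanced.

\begin{prop}\label{approxprop}
There are $u_p\in\CC^\infty(X,\R)$ with $u_p=O(p^{-1})$ and
$\Phi_p(u_p)=O(p^{-\infty})$.
\end{prop}

\begin{proof}
Taking the logarithm in Theorem \ref{Bergth}, we get for every $k$,
uniformly on bounded sets,
\begin{equation}\label{Phiexp}
\Phi_p(u)=(1-\Box)u+\sum_{r=1}^kp^{-r}Q_r(u)+O(p^{-k-1})\,,
\end{equation}
where each $Q_r(u)$ is a polynomial in the derivatives of $u$ with smooth
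coefficients. Substitute a formal series $\sum_{r\geq1}p^{-r}v_r$ for $u$ in
this expansion. The coefficient of $p^{-r}$ is $(1-\Box)v_r$ plus a smooth
function determined by $v_1,\dots,v_{r-1}$. As $1-\Box$ is invertible, we
can choose $v_1,v_2,\dots$ in turn so that all coefficients vanish.

By Borel's lemma, there are smooth functions $u_p$ such that
\begin{equation}\label{uexp}
u_p=\sum_{r=1}^kp^{-r}v_r+O(p^{-k-1})\qquad\text{for every }k\in\N\,.
\end{equation}
(One may truncate the series at the largest $l\leq p$ such that
$|v_r|_{\CC^r}\leq p$ for all $1\leq r\leq l$.) This sequence is bounded in
$\CC^\infty(X,\R)$, so that \eqref{Phiexp} applies to it and gives
$\Phi_p(u_p)=O(p^{-k-1})$ for every $k$.
\end{proof}

\subsection{Local maxima of the volume}

Here $p$ is fixed, and no asymptotic result is used.

\begin{lem}\label{CSlem}
For any basis $\s$ of $H^0(X,L^p)$ and any Hermitian matrix $A$,
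\[
|\partial\sigma_\s(A)|^2_{h_\s}\leq
p\,\big(\sigma_\s(A^2)-\sigma_\s(A)^2\big)\,.
\]
\end{lem}

\begin{proof}
Fix $x\in X$ and $\xi\in T_x^{(1,0)}X$, and evaluate everything at $x$.
Set $a:=\sigma_\s(A)$ and $F':=\partial F(\xi)$, and let $F'_\perp$ be the
component of $F'$ orthogonal to $F$. Then
\[
p\,R_{h_\s}(\xi,\bar\xi)=\big(\partial\dbar\log|F|^2\big)(\xi,\bar\xi)
=\frac{|F'_\perp|^2}{|F|^2}\,.
\]
The vector $(A-a)F$ is orthogonal to $F$, and its squared norm is
$(\sigma_\s(A^2)-a^2)|F|^2$. As $F$ is holomorphic, differentiating
\eqref{sigmadef} gives
\[
\partial\sigma_\s(A)(\xi)=\frac{\langle F',(A-a)F\rangle}{|F|^2}
=\frac{\langle F'_\perp,(A-a)F\rangle}{|F|^2}\,.
\]
The Cauchy-Schwarz inequality and \eqref{graddef} give the result.
\end{proof}

The following Proposition is the heart of the proof.

\begin{prop}\label{maxprop}
There is a universal constant $K\geq1$ with the following property. Let $\s$
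be a basis of $H^0(X,L^p)$, let $d\mu$ be a smooth volume form, and let
$\lambda>1$, $\eps>0$ and $c\in\R$. Assume that
\begin{itemize}
\item[$(1)$] $\int_X\langle s_j,s_k\rangle_{h_\s^p}\,d\mu=\delta_{jk}/n_p$
for all $j,k$;
\item[$(2)$] $\lambda\int_Xf^2\,d\mu\leq\int_X|\partial f|^2_{h_\s}\,d\mu$
for all $f\in\CC^\infty(X,\R)$ with $\int_Xf\,d\mu=0$;
\item[$(3)$] $\big|\log(d\nu_\s/d\mu)-c\big|\leq\eps^3$ on $X$;
\item[$(4)$] $K\eps<\dfrac{\lambda-1}{2p\,(p+\lambda)\,n_p}$.
\end{itemize}
Then $h^p_{e^{A/2}\s}$ is anticanonically balanced for some $A\in\Herm_0$
with $\|A\|<\eps$.
\end{prop}

\begin{proof}
Write $\sigma:=\sigma_\s$, and let $A\in\Herm_0$ satisfy $\|A\|=\eps$.
By $(1)$, we have
\[
\int_Xd\mu=1\,,\qquad\int_X\sigma(A)\,d\mu=0\,,\qquad
\int_X\sigma(A^2)\,d\mu=\frac{\eps^2}{n_p}\,.
\]
Applying $(2)$ to $f=\sigma(A)$ and using Lemma \ref{CSlem}, we get
\[
\lambda\int_X\sigma(A)^2\,d\mu\leq
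p\,\Big(\frac{\eps^2}{n_p}-\int_X\sigma(A)^2\,d\mu\Big)\,,
\]
that is,
\begin{equation}\label{key}
\int_X\sigma(A)^2\,d\mu\leq\frac{p}{p+\lambda}\,\frac{\eps^2}{n_p}\,.
\end{equation}

By $(4)$ we have $\eps<1$. Thus $\sigma(e^A)$ takes values in $[e^{-1},e]$,
and differs from $1+\sigma(A)+\frac12\sigma(A^2)$ by at most $\eps^3$. On this
interval, the third derivative of $x\mapsto x^{-1/p}$ is bounded
independently of $p$. Taylor's formula at $x=1$ therefore gives a universal
constant $K_0>0$ such that
\[
\sigma(e^A)^{-1/p}\leq1-\frac1p\,\sigma(A)-\frac1{2p}\,\sigma(A^2)
+\frac{p+1}{2p^2}\,\sigma(A)^2+K_0\,\eps^3\,.
\]
Integrating and using \eqref{key}, we obtain
\[
\int_X\sigma(e^A)^{-1/p}\,d\mu\leq
1-\frac{\eps^2}{2p\,n_p}\Big(1-\frac{p+1}{p+\lambda}\Big)+K_0\,\eps^3\,.
\]
By \eqref{Vfla} and $(3)$, the ratio $V(e^{A/2}\s)/V(\s)$ is at most
$e^{2\eps^3}$ times this integral. Set $K:=K_0+2$. Using $\log x\leq x-1$
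and then $(4)$, we get
\[
\log\frac{V(e^{A/2}\s)}{V(\s)}\leq
K\eps^3-\frac{(\lambda-1)\,\eps^2}{2p\,(p+\lambda)\,n_p}<0\,.
\]
Hence the maximum of $A\mapsto V(e^{A/2}\s)$ over the compact ball
$\{\|A\|\leq\eps\}\subset\Herm_0$ is attained at an interior point, and
Lemma \ref{critlem} applies.
\end{proof}

\subsection{Convergence of the balanced metrics}

The matrix $A$ will be of size $O(p^{-\infty})$, so that any polynomial
bound on the derivatives of sections is enough to conclude.

\begin{lem}\label{Cauchylem}
For every $m\in\N$ there is $C_m>0$ such that, for all large $p$ and all
$s\in H^0(X,L^p)$,
\[
\big|\,|s|^2_{h_\infty^p}\big|_{\CC^m}\leq
C_m\,p^{2n+m}\int_X|s|^2_{h_\infty^p}\,dv\,.
\]
\end{lem}

\begin{proof}
We may assume that the integral equals $1$, and work on a compact subset of
a chart in which $|s|^2_{h_\infty^p}=|f|^2e^{-p\varphi}$, with $f$ holomorphic
and $\varphi$ smooth and independent of $p$. On the polydisc $D$ of radius
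$1/p$ around a point $x$, the function $p\varphi-p\varphi(x)$ is bounded
independently of $p$ and $x$. The Cauchy estimates then give
\[
|\partial^\alpha f(x)|^2\leq C_\alpha\,p^{2n+2|\alpha|}\int_D|f|^2\,dv
\leq C'_\alpha\,p^{2n+2|\alpha|}\,e^{p\varphi(x)}\,.
\]
The derivatives of order $j$ of $e^{-p\varphi}$ are bounded by
$C_j\,p^je^{-p\varphi}$, and the result follows from the Leibniz rule.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{mainth}]
Take $u_p$ as in Proposition \ref{approxprop}, and let $\s=\{s_j\}$ be an
orthonormal basis for the product \eqref{L2u} with $u=u_p$. Set
\[
d\mu:=\frac{\rho_p(u_p)}{n_p}\,dv\,,\qquad
S_p:=p^{-n}\sum_j|s_j|^2_{h_\infty^p}=e^{u_p}\,p^{-n}\rho_p(u_p)\,,
\]
so that $h_\s^p=p^{-n}S_p^{-1}h_\infty^p$. Theorem \ref{Bergth} and
$u_p=O(p^{-1})$ give
\begin{equation}\label{close}
\begin{gathered}
n_p=\int_X\rho_p(u_p)\,dv=O(p^n)\,,\qquad
d\mu=\big(1+O(p^{-1})\big)\frac{dv}{\Vol(dv)}\,,\\
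S_p=1+O(p^{-1})\,,\qquad
\om_{h_\s}=\om_\infty+\frac{\sqrt{-1}}{2\pi p}\,\partial\dbar\log S_p
=\om_\infty+O(p^{-2})\,.
\end{gathered}
\end{equation}
Fix $\lambda$ with $1<\lambda<\lambda_1$, using Theorem \ref{Matth}, and set
\[
\eps_p:=|\Phi_p(u_p)|_{\CC^0}^{1/3}+e^{-p}=O(p^{-\infty})\,.
\]
Let us check the assumptions of Proposition \ref{maxprop} for large $p$,
with $\eps=\eps_p$.

Assumption $(1)$ is the orthonormality of $\s$, because
\[
\langle s_j,s_k\rangle_{h_\s^p}\,d\mu
=\frac1{n_p}\,\langle s_j,s_k\rangle_{h_\infty^p}\,e^{-u_p}\,dv\,.
\]
If $\int_Xf\,d\mu=0$, then \eqref{Poinc} and \eqref{close} give, with a
constant $C$ independent of $f$ and $p$,
\[
\lambda_1\int_Xf^2\,d\mu\leq\lambda_1\int_X(f-\bar f)^2\,d\mu\leq
\Big(1+\frac Cp\Big)\int_X|\partial f|^2_{h_\s}\,d\mu\,,
\]
which implies $(2)$ for large $p$. By \eqref{nuvar}, the form $d\nu_\s$ is a
constant multiple of $S_p^{-1/p}\,dv$. Hence there are constants $c'_p$ and
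$c_p$ such that
\begin{equation}\label{ratio}
\log\frac{d\nu_\s}{d\mu}
=c'_p-\frac1p\log S_p-\log\big(p^{-n}\rho_p(u_p)\big)
=c_p-\frac1p\,\Phi_p(u_p)\,,
\end{equation}
which gives $(3)$. Finally, $(4)$ holds for large $p$ because
$\eps_p=O(p^{-\infty})$ and $n_p=O(p^n)$.

We thus get $A_p\in\Herm_0$ with $\|A_p\|<\eps_p$ such that
$h_p:=h^p_{e^{A_p/2}\s}$ is anticanonically balanced. After a unitary change
of the basis $\s$, we may assume that $A_p$ is diagonal, with entries
$|\alpha_j|<\eps_p$. Then $h_p=p^{-n}\widetilde S_p^{-1}h_\infty^p$, where
\[
\widetilde S_p:=S_p+p^{-n}\sum_{j=1}^{n_p}
(e^{\alpha_j}-1)\,|s_j|^2_{h_\infty^p}\,.
\]
As $\int_X|s_j|^2_{h_\infty^p}\,dv\leq e^{\max u_p}$ is bounded,
Lemma \ref{Cauchylem} gives
$|\widetilde S_p-S_p|_{\CC^m}\leq C_m\,p^{2n+m}\eps_p$ for every $m$. Hence
$\widetilde S_p=S_p+O(p^{-\infty})=1+O(p^{-1})$, and
\[
\frac1p\,\om_{h_p}=\om_\infty
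+\frac{\sqrt{-1}}{2\pi p}\,\partial\dbar\log\widetilde S_p
=\om_\infty+O(p^{-2})\,.
\]
Setting $h_p:=h_\infty^p$ for the finitely many remaining values of $p$, we
obtain \eqref{mainfla}.
\end{proof}

\begin{rmk}
By \eqref{uexp} and Theorem \ref{Bergth}, the function $S_p$ has a complete
asymptotic expansion in powers of $1/p$. Since
$\widetilde S_p-S_p=O(p^{-\infty})$, the same is true of $\frac1p\om_{h_p}$,
in every $\CC^m$-norm.
\end{rmk}

\end{document}
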